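\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vv}{\mathsf{v}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\title{The Kohayakawa--Kreuter threshold for forests, and optimal sparse decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kohayakawa--Kreuter conjecture locates the threshold at which $G_{n,p}$ becomes Ramsey for $(H_1,\dots,H_r)$, provided that the two densest graphs $H_1,H_2$ both contain cycles. It was proved by Christoph, Martinsson, Steiner, and Wigderson, and extended to families by Yancey. We determine exactly which hypothesis on $H_2$ is needed: the conclusion holds for all $H_1$ containing a cycle if and only if $H_2$ is not a star forest. The key is a new decomposition theorem: a graph of maximal density at most $m$, where $m>1$, is the union of a star forest and a graph of fractional arboricity less than $m$. We also sharpen Yancey's theorem that deleting a forest from such a graph can bring its maximal $2$-density down to $m$. We prove strict inequality for every $m\neq2$, and find the exact optimal bound for all large $m$.
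\end{abstract}
\maketitle

\section{Introduction}
A graph fails to be Ramsey when its edges can be split into parts, each avoiding a prescribed subgraph. One way to find such a splitting is to make each part too sparse to contain that subgraph, as in Nash-Williams' theorem \cite{NW} on partitions into forests. This paper proves three decomposition theorems of this kind, in which one part is a forest or a star forest. Our motivation comes from random graphs, so we begin there.

\subsection{Ramsey properties of random graphs}
Let $r\ge2$ and let $\cH_1,\dots,\cH_r$ be finite non-empty families of graphs. A graph is \emph{Ramsey} for $(\cH_1,\dots,\cH_r)$ if in every $r$-coloring of its edges, some color $i$ contains a member of $\cH_i$. We identify a graph $H$ with the family $\{H\}$. Writing $\vv(J)$ and $\e(J)$ for the numbers of vertices and edges of $J$, set
\[
m(H)=\max_{J\subseteq H}\frac{\e(J)}{\vv(J)},\qquad
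m_1(H)=\max_{J\subseteq H}\frac{\e(J)}{\vv(J)-1},\qquad
m_2(H)=\max_{J\subseteq H}\frac{\e(J)-1}{\vv(J)-2},
\]
where $J$ ranges over the subgraphs for which the denominator is positive. These are the \emph{maximal density}, the \emph{fractional arboricity}, and the \emph{maximal $2$-density}. As usual, $m_2(H)=\e(H)/2$ if $\e(H)\le1$. For families, let $m_2(\cH)=\min_{H\in\cH}m_2(H)$ and
\[
m_2(\cH_1,\cH_2)=\min_{H\in\cH_1}\max\left\{\frac{\e(J)}{\vv(J)-2+1/m_2(\cH_2)}:J\subseteq H,\ \vv(J)\ge2\right\}.
\]
We always order a tuple so that $m_2(\cH_1)\ge\dots\ge m_2(\cH_r)$. We say that it \emph{has the Kohayakawa--Kreuter threshold} if, for some constants $C>c>0$,
\[
\lim_{n\to\infty}\Pr\big(G_{n,p}\text{ is Ramsey for }(\cH_1,\dots,\cH_r)\big)=
\begin{cases}1&\text{if }p\ge Cn^{-1/m_2(\cH_1,\cH_2)},\\0&\text{if }p\le cn^{-1/m_2(\cH_1,\cH_2)}.\end{cases}
\]
The two halves of this assertion are called the $1$-statement and the $0$-statement.

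R\"odl and Ruci\'nski \cite{RR} proved that $(H,\dots,H)$ has this threshold if $H$ contains a cycle, and Kohayakawa and Kreuter \cite{KK} conjectured the asymmetric version. Mousset, Nenadov, and Samotij \cite{MNS} proved its $1$-statement. Kuperwasser and Samotij \cite{KS} proved the $0$-statement when $m_2(\cH_1)=m_2(\cH_2)>1$. The remaining case was reduced to a deterministic problem by Bowtell, Hancock, and Hyde \cite{BHH} and by Kuperwasser, Samotij, and Wigderson \cite{KSW}. That problem was solved by Christoph, Martinsson, Steiner, and Wigderson \cite{CMSW} for single graphs, and by Yancey \cite{Y} for families.

\begin{theorem}[Christoph--Martinsson--Steiner--Wigderson, Yancey]\label{thm:known}
If $m_2(\cH_2)>1$, then $(\cH_1,\dots,\cH_r)$ has the Kohayakawa--Kreuter threshold.
\end{theorem}

For a subgraph $F\subseteq G$, let $G-F$ be obtained by deleting the edges of $F$. The version for families rests on the following result. It was conjectured in \cite{KSW}, and was proved in \cite{CMSW} with a pseudoforest in place of the forest.

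\begin{theorem}[Yancey]\label{thm:Y}
Let $m>1$. If $m(G)\le m$, then $m_2(G-F)\le m$ for some forest $F\subseteq G$.
\end{theorem}

The hypothesis $m_2(\cH_2)>1$ excludes all forests from $\cH_2$. In the symmetric setting the role of forests is well understood \cite{RR,FK,KS}. However, none of these results gives the $0$-statement when $H_1$ contains a cycle and $H_2$ is, say, a path.

\subsection{Our results}
A \emph{star forest} is a forest containing no path on four vertices. Our main result shows that these are the only forests that must be excluded.

\begin{theorem}\label{thm:main}\hfill
\begin{enumerate}[label=(\alph*)]
\item If $m_2(\cH_1)>1$ and no member of $\cH_2$ is a star forest, then $(\cH_1,\dots,\cH_r)$ has the Kohayakawa--Kreuter threshold.
\item For every star forest $H_2$ with at least one edge, there is a graph $H_1$ with $m_2(H_1)>1$ such that $(H_1,H_2)$ does not have the Kohayakawa--Kreuter threshold.
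\end{enumerate}
\end{theorem}

For instance, if $H$ contains a cycle and $T$ is any tree other than a star, then the threshold for $(H,T)$ is $n^{-1/m_1(H)}$. The decompositions of \cite{CMSW,Y} cannot give this, since their forests may contain $T$. We use the following one instead.

\begin{theorem}\label{thm:star}
Let $m>1$. If $m(G)\le m$, then $m_1(G-S)<m$ for some star forest $S\subseteq G$.
\end{theorem}

It follows that the deterministic theorem of \cite{CMSW}, which says that $m(G)>m_2(H_1,H_2)$ whenever $G$ is Ramsey for $(H_1,H_2)$ and $m_2(H_1)>m_2(H_2)>1$, remains true when $H_2$ is any forest other than a star forest.

Our other results improve Theorem~\ref{thm:Y}, and their proofs do not use it. First, its bound is attained for just one value of $m$.

\begin{theorem}\label{thm:strict}
Let $m>1$ and $m\ne2$. If $m(G)\le m$, then $m_2(G-F)<m$ for some forest $F\subseteq G$.
\end{theorem}

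The exception is needed, because $m(K_5)=2$ and the complement of a five-vertex forest contains a triangle. Second, for large densities we obtain an exact criterion in the style of Nash-Williams' theorem, valid in a range that extends below $m(G)$.

\begin{theorem}\label{thm:exact}
There is an absolute constant $\eps>0$ such that the following holds whenever $t\ge1/\eps$ and $m(G)\le t+\eps$. There is a forest $F\subseteq G$ with $m_2(G-F)\le t$ if and only if
\begin{equation}\label{eq:nec}
\e(J)\le t(\vv(J)-2)+\vv(J)\qquad\text{for all }J\subseteq G\text{ with }\vv(J)\ge3.
\end{equation}
\end{theorem}

This yields the optimal form of Theorem~\ref{thm:Y} for large $m$.

\begin{corollary}\label{cor:opt}
For all sufficiently large real $m$, the least $t$ such that every graph $G$ with $m(G)\le m$ has a forest $F$ with $m_2(G-F)\le t$ is
\[
f(m)=\max_{u\in\mathbb N,\ u\ge3}\frac{\min\{\binom u2,\lfloor mu\rfloor\}-u}{u-2}.
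\]
In particular, it equals $m-\frac1{2m-1}$ when $2m$ is an integer.
\end{corollary}

Section~\ref{sec:overview} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:opt} from the decomposition theorems and outlines their proofs. Section~\ref{sec:setup} collects general lemmas, and Section~\ref{sec:star} proves Theorem~\ref{thm:star}. Section~\ref{sec:tech} contains a lemma on matroids, from which we derive Theorems~\ref{thm:strict} and~\ref{thm:exact} in Sections~\ref{sec:strict} and~\ref{sec:exact}. Section~\ref{sec:end} lists what remains open.

\section{Proof overview}\label{sec:overview}
\subsection{Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:star}}
Given $m>1$, define the \emph{potential} of a graph $J$ by $\rho(J)=m\vv(J)-\e(J)$. A \emph{brick} is a graph that is minimal, under taking subgraphs, among graphs $B$ with $\vv(B)\ge2$ and $\rho(B)\le m$. Thus $m_1(G)<m$ if and only if $G$ contains no brick. We need the following probabilistic lemma, which is proved in Section~\ref{sec:setup}.

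\begin{lemma}\label{lem:prob}
Let $m>1$ be rational and let $\mathcal A$ be a finite set of bricks. There is $c>0$ such that if $p\le cn^{-1/m}$, then with probability $1-o(1)$ the union $\Gamma$ of all copies of members of $\mathcal A$ in $G_{n,p}$ satisfies $m(\Gamma)\le m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) We have $m_2(\cH_2)\ge1$, so by Theorem~\ref{thm:known} we may assume that $m_2(\cH_2)=1$. Then
\[
m:=m_2(\cH_1,\cH_2)=\min_{H\in\cH_1}m_1(H)>1.
\]
For the $0$-statement, form $\mathcal A$ by choosing a brick in each member of $\cH_1$. By Lemma~\ref{lem:prob} and Theorem~\ref{thm:star}, with probability $1-o(1)$ there is a star forest $S\subseteq\Gamma$ such that $\Gamma-S$ has no brick. Give $S$ color $2$ and all other edges of $G_{n,p}$ color $1$. Color $1$ contains no member of $\mathcal A$, hence none of $\cH_1$, and color $2$ contains no member of $\cH_2$.

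The $1$-statement is routine. For each $i\ge2$ choose a forest $H_i\in\cH_i$. An $H_i$-free graph has no subgraph of minimum degree at least $\vv(H_i)$, so its chromatic number is at most $\vv(H_i)$. Hence a coloring with no $H_i$ in color $i$ for any $i\geq 2$ has a set of at least $n/\prod_{i\ge2}\vv(H_i)$ vertices spanning only color $1$. Choose $H\in\cH_1$ with $m_1(H)=m$. If $p\ge Cn^{-1/m}$ and $C\ge1$, then $n^{\vv(J)}p^{\e(J)}\ge Cn$ for every $J\subseteq H$ with an edge. By Janson's inequality \cite[Theorem 3.9]{JLR}, a fixed set of the above size spans no copy of $H$ with probability $\exp(-\Omega(Cn))$. For large $C$, a union bound over at most $2^n$ sets finishes the proof.

(b) Let $\Delta$ be the maximum degree of $H_2$. If $\Delta=1$, take $H_1=K_3$, so that $m_2(H_1,H_2)=1$. A disjoint union of $\vv(H_2)$ triangles is Ramsey for $(H_1,H_2)$, and for each $c>0$ it appears in $G_{n,c/n}$ with probability bounded away from zero.

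If $\Delta\ge2$, take $H_1=K_{2,2\Delta+1}$. Deleting a graph of maximum degree less than $\Delta$ from $K_{2,4\Delta+1}$ leaves a copy of $H_1$. So the disjoint union $G$ of $\vv(H_2)$ copies of $K_{2,4\Delta+1}$ is Ramsey for $(H_1,H_2)$. Since
\[
m(G)=2-\frac4{4\Delta+3}<2-\frac4{4\Delta+4}\le m_1(H_1)=m_2(H_1,H_2),
\]
this graph appears in $G_{n,p}$ well below the predicted threshold.
\end{proof}

\subsection{Proof of Corollary \ref{cor:opt} assuming Theorem \ref{thm:exact}}
Taking $u=\lfloor2m\rfloor+2$ gives
\[
f(m)>\frac{(m-1)u-1}{u-2}=m-1+\frac{2m-3}{u-2}\ge m-\frac3{2m}.
\]
The terms defining $f(m)$ tend to $m-1$, so the maximum exists. Every $G$ with $m(G)\le m$ satisfies \eqref{eq:nec} with $t=f(m)$, and Theorem~\ref{thm:exact} applies once $m$ is large.

Conversely, Ruci\'nski and Vince \cite{RV} showed that whenever $1\le u-1\le e\le\binom u2$, there is a graph $G$ with $u$ vertices, $e$ edges, and $m(G)=e/u$. Take $u$ attaining the maximum and $e=\min\{\binom u2,\lfloor mu\rfloor\}$. Then $m(G)\le m$, while $m_2(G-F)\ge(e-u)/(u-2)=f(m)$ for every forest $F$.

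Finally, $(\binom u2-u)/(u-2)$ increases with $u$, while $(m-1)u/(u-2)$ decreases, and both equal $m-\frac1{2m-1}$ at $u=2m+1$. \qed

\subsection{Proof strategy and sketch}
For Theorem~\ref{thm:star} we need a star forest containing an edge of every brick. We delete stars one at a time, and never reuse a vertex. In each connected union of surviving bricks, we keep the number of used vertices roughly below the potential. The center of the next star is a sink in an acyclic digraph. When the potential is small, this digraph comes from an allocation, the fractional orientation used in \cite{CMSW}. When the potential is large, it comes from the way the bricks overlap.

For Theorems~\ref{thm:strict} and~\ref{thm:exact} we consider a minimal family of subgraphs of excessive $2$-density that no forest meets. We show that its union $G$ can be built in at least $\vv(G)$ steps, each adding a member with a new edge. Counting edges along this sequence forces every member to be nearly a clique on about $2m$ vertices. Such a family can then be met by an explicit forest.

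\section{Setup and general lemmas}\label{sec:setup}
Throughout this section and the next, $m>1$ is fixed and $k=\lfloor m\rfloor$.

\subsection{Bricks and clusters}
As is standard in potential arguments (see e.g.\ \cite{Y}), we use the identity $\rho(J\cup J')=\rho(J)+\rho(J')-\rho(J\cap J')$. By minimality, a proper subgraph of a brick has potential exactly $m$ if it is a single vertex, and more than $m$ if it has at least two vertices.

A \emph{cluster} is a connected union of one or more bricks. The \emph{maximal clusters} of a graph are the components of the union of all its bricks. In particular, they are vertex-disjoint.

\begin{lemma}\label{lem:cluster}\hfill
\begin{enumerate}[label=(\alph*)]
\item Every brick is connected and has minimum degree at least $k+1$.
\item If $Q$ is a cluster and $J\subseteq Q$ has $q\ge1$ components, then $\rho(Q)\le\rho(J)-(q-1)m$. In particular, $\rho(Q)\le m$.
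\end{enumerate}
\end{lemma}
\begin{proof}
(a) A disconnected brick would have potential at least $2m$. Since $2m-1>m$, a brick has at least three vertices. Deleting a vertex must therefore increase its potential, so every degree exceeds $m$.

(b) Let $\rk$ be the rank function of the graphic matroid. The function $\delta(A)=|A|-m\rk(A)$ on edge sets is supermodular, and $\delta(E(J))=qm-\rho(J)$. If $B$ is a brick and $A\subsetneq E(B)$, then summing over components gives $\delta(A)\le0\le\delta(E(B))$. By supermodularity, adding the edges of a brick to any edge set does not decrease $\delta$. Hence $m-\rho(Q)=\delta(E(Q))\ge\delta(E(J))$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:prob}}
We use an exploration like the one in \cite{KS}, with shared vertices in place of shared edges. Let $d$ be the denominator of $m$, and let $h$ bound the orders of the members of $\mathcal A$. If $m(\Gamma)>m$, then by Lemma~\ref{lem:cluster}(b) some component $Q$ of $\Gamma$ has $\rho(Q)<0$.

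Grow $Q$ from one vertex, numbering vertices as they appear. At each step, call the earliest vertex lying in a copy of a member of $\mathcal A$ not yet contained in the current graph $J$ the \emph{anchor}, and add one such copy $B$ through it. Stop as soon as the potential is negative. A step changes the potential by $\rho(B)-\rho(B\cap J)\le0$. The change is at most $-1/d$ if $B$ shares two or more vertices with $J$, so there are at most $md+1$ steps of this last kind.

We count the numbered graphs that can result from $j$ steps. The anchors form a non-decreasing sequence, so there are at most $2^{(h+1)j}$ choices for them. There are at most $(h|\mathcal A|)^j$ choices for the bricks and the roles of their anchors. There are at most $2^j(hj+1)^{h(md+1)}$ ways to specify the other shared vertices. So there are at most $K^j$ outcomes, for some $K=K(m,\mathcal A)\geq1$.

Each outcome $J$ has $\e(J)\ge j$ and $\rho(J)\le-1/d$. For $c<1$, it appears in $G_{n,p}$ with probability at most $c^{\e(J)}n^{\rho(J)/m}\le c^jn^{-1/(md)}$. With $c=1/(2K)$, the sum over all outcomes is at most $n^{-1/(md)}$. \qed

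\subsection{Acyclic allocations}
An \emph{allocation} of a graph assigns to each edge $xy$ two numbers $\theta(x,y),\theta(y,x)\ge0$ with sum $1$. The \emph{load} of $x$ is $\sum_{y\in N(x)}\theta(x,y)$. The load bound in the next lemma is the fractional form of Hakimi's orientation theorem \cite{Hak}; compare \cite{CMSW}.

\begin{lemma}\label{lem:alloc}
Let $\kappa:V(G)\to\mathbb R$ satisfy $\e(J)\le\sum_{x\in V(J)}\kappa(x)$ for all $J\subseteq G$. Then there is an allocation in which every $x$ has load at most $\kappa(x)$, and the arcs $(x,y)$ with $\theta(x,y)>\frac12$ form an acyclic digraph.
\end{lemma}
\begin{proof}
Choose $\theta$ minimizing the total amount by which the loads exceed $\kappa$. Suppose that some vertex is overloaded, and let $R$ be the set reachable from it along arcs of positive weight. No $y\in R$ has load below $\kappa(y)$, as otherwise shifting a little weight along a path would reduce the excess. But the loads in $R$ sum to $\e(G[R])$, contradicting the hypothesis.

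Among the allocations obeying the load bounds, now minimize $\sum\theta(x,y)^2$. If all arcs of a directed cycle had weight above $\frac12$, then moving a little weight to the reverse arcs would preserve the loads and decrease this sum.
\end{proof}

\section{Proof of Theorem \ref{thm:star}}\label{sec:star}
We prove a stronger statement, in which a set $L$ of vertices may not be used. For a graph $T$, write $L_T=L\cap V(T)$.

\begin{definition}
Let $Q$ be a cluster and $L\subseteq V(Q)$. The pair $(Q,L)$ is \emph{good} if at least one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item $|L|\le\rho(Q)$.
\item $\rho(Q)>m-1$ and $|L|\le k$.
\item $\rho(Q)>m-1$, $|L|=k+1$, $m\ge k+\frac12$, and some $z\in L$ has degree $k+1$ in $Q$. If $m=\frac32$, we also require that $z$ lies in no triangle of $Q$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
If $(Q,L)$ is good, then some star forest in $Q$ has no vertex in $L$ and contains an edge of every brick of $Q$.
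\end{lemma}

Theorem~\ref{thm:star} follows at once. Indeed, if $m(G)\le m$, then $(Q,\emptyset)$ satisfies (A) for each maximal cluster $Q$ of $G$. The resulting star forests are vertex-disjoint, and deleting their union destroys every brick.

\begin{proof}[Proof of Lemma~\ref{lem:good}]
We use induction on $\e(Q)$. It suffices to find a \emph{move}: a star forest $S\subseteq Q$, with at least one edge and no vertex in $L$, such that $(T,(L\cup V(S))_T)$ is good for every maximal cluster $T$ of $Q-S$. The star forests given by induction in these clusters are vertex-disjoint from each other and from $S$, so we can then take the union.

For a vertex $w$, let $Q-w$ be the graph obtained by deleting $w$. For $Y\subseteq N(w)$, let $S(w,Y)$ be the star with center $w$ and leaf set $Y$. We use Lemma~\ref{lem:cluster} freely.

\medskip\noindent\textbf{Case 1: $\rho(Q)>m-1$.}
Every cluster $T\subseteq Q$ is an induced subgraph of $Q$, as otherwise $\rho(Q)\le\rho(T)-1\le m-1$. If (C) holds, let $L^0=L\setminus\{z\}$. Otherwise $|L|\le k$; in that case enlarge $L$ to size $k$ and let $L^0=L$. Either way $|L^0|=k\ge1$. Also $L\ne V(Q)$, because $\vv(Q)\ge k+2$.

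For $w\notin L$, let $T_w$ be the maximal cluster of $Q-w$ containing all of $L^0$, if there is one. Define a digraph on $V(Q)\setminus L$ by drawing $w\to y$ whenever $T_w$ exists and $y$ is a neighbor of $w$ lying in $T_w$.

\begin{claim}
This digraph is acyclic.
\end{claim}
\begin{proof}
Let $T\subseteq Q$ be a cluster containing $L^0$ and $w$, and let $w\to y$. Then $T\cup T_w$ is a cluster, so it is induced and contains the edge $wy$. This edge is not in $T_w$, so $y\in V(T)$. Thus no arc leaves a cluster containing $L^0$. If $w$ were on a directed cycle, then $T_w$ would contain the successor of $w$, and hence $w$ itself, which is absurd.
\end{proof}

Let $w$ be a sink. Choose an inclusion-maximal $Y\subseteq N(w)\setminus L$ such that every maximal cluster of $Q-w$ contains at most $k$ vertices of $L^0\cup Y$. Let $S=S(w,Y)$.

\begin{claim}
No brick of $Q-S$ contains $w$.
\end{claim}
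\begin{proof}
Suppose that $B$ is such a brick, and let $Q'$ be the maximal cluster of $Q-S$ containing it. Since $Q'$ is induced in $Q$, it contains no vertex of $Y$.

Suppose that $w$ has a neighbor $y\notin L$ in $B$. By the maximality of $Y$, the vertex $y$ lies in a maximal cluster $T$ of $Q-w$ with $k$ vertices of $L^0\cup Y$. As $T$ meets $Q'$, we have $T\subseteq Q'$. So $T$ avoids $Y$ and contains $L^0$. Then $T=T_w$ and $w\to y$, a contradiction.

Hence all neighbors of $w$ in $B$ lie in $L$. There are at least $k+1$ of them, so (C) holds and $N_B(w)=L$. Now $w$ and $z$ are adjacent in $B$ and both have degree $k+1$ in $B$. Deleting them leaves a graph of potential $\rho(B)-2m+2k+1\le m$, which must be a single vertex. So $B$ is a triangle, and $\rho(B)\le m$ gives $m\le\frac32$. Therefore $m=\frac32$, and the triangle $B$ contradicts (C).
\end{proof}

Since $w$ lies in a brick of $Q$, the star $S$ has an edge. The maximal clusters $T$ of $Q-S$ are those of $Q-w$. Each has $\rho(T)\ge\rho(Q)>m-1$ and contains at most $k$ vertices of $L^0\cup Y$. If (C) held for $(Q,L)$ and $z\in V(T)$, then $z$ still has the properties required in (C). So each new pair satisfies (B) or (C), and $S$ is a move.

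\medskip\noindent\textbf{Case 2: $\rho(Q)\le m-1$.}
Here (A) holds, so $|L|\le\rho(Q)$ and $|L|\le k-1$.

We first dispose of the situation where $m=\frac32$ and $Q$ contains a copy $K$ of $K_4$. Then $L=\emptyset$. Let $S$ be a perfect matching of $K$, and let $T$ be a cluster of $Q-S$ meeting $V(K)$. Since $\rho(K)=0$,
\[
0\le\rho(Q)\le\rho(T\cup K)=\rho(T)-\rho(T\cap K).
\]
Every subgraph of the four-cycle $K-S$ with at least two vertices has potential at least $2>\rho(T)$. So $T\cap K$ is a single vertex, and $\rho(T)\ge\frac32$. Thus $(T,V(S)_T)$ satisfies (A). The same is true of clusters avoiding $V(K)$, so $S$ is a move. From now on we assume that $Q$ is $K_4$-free if $m=\frac32$.

Every non-empty $J\subseteq Q$ has $\rho(J)\ge\rho(Q)\ge|L_J|$. So Lemma~\ref{lem:alloc} applies to $Q$, with $\kappa=m-1$ on $L$ and $\kappa=m$ elsewhere. Let $w$ be a sink of the resulting digraph restricted to $V(Q)\setminus L$. Then $\theta(y,w)\ge\frac12$ for all $y\in N(w)\setminus L$. For $T\subseteq Q-w$, let $a(T)$ be the number of vertices of $N(w)\setminus L$ in $T$. Summing the loads over $V(T)$ gives
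\begin{equation}\label{eq:half}
\rho(T)\ge|L_T|+\tfrac12a(T).
\end{equation}

Choose an inclusion-maximal $Y\subseteq N(w)\setminus L$ such that, with $L'=L\cup Y$, the pair $(T,L'_T)$ satisfies (A) or (B) for every maximal cluster $T$ of $Q-w$. The empty set has this property, and the property depends only on the numbers $|Y_T|$. So when $m=\frac32$, we may use $K_4$-freeness to arrange the following as well:
\begin{equation}\label{eq:tri}
\text{if $a(T)=3$ and $|Y_T|=1$, the two neighbors of $w$ in $V(T)\setminus Y$ are non-adjacent.}
\end{equation}

Let $S=S(w,Y)$. The maximal clusters of $Q-S$ that avoid $w$ are maximal clusters of $Q-w$, so they give good pairs. If $w$ lies in no brick of $Q-S$, then $S$ has an edge and is a move. Otherwise, let $Q'$ be the maximal cluster of $Q-S$ containing $w$. Restoring the edges from $w$ to $Y_{Q'}$ shows that
\begin{equation}\label{eq:Q}
m\ge\rho(Q')\ge\rho(Q)+|Y_{Q'}|\ge|L'_{Q'}|.
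\end{equation}
In particular $|L'_{Q'}|\le k$, so $w$ has a neighbor in $Q'$ outside $L'$.

\begin{claim}
A single maximal cluster $T$ of $Q-w$ contains $L'_{Q'}$ and all neighbors of $w$ in $Q'$. Moreover, $T\subseteq Q'$ and $\rho(T)<|L'_T|+1$.
\end{claim}
\begin{proof}
Let $y\notin L'$ be a neighbor of $w$ in $Q'$. Since $y$ cannot be added to $Y$, it lies in a maximal cluster $T$ of $Q-w$ such that
\[
\rho(T)<|L'_T|+1,\qquad\text{and either }\rho(T)\le m-1\text{ or }|L'_T|\ge k.
\]
As $T$ meets $Q'$, we have $T\subseteq Q'$. By \eqref{eq:Q}, $|L'_{Q'}|\le\rho(Q')\le\rho(T)<|L'_T|+1$, so $T$ contains $L'_{Q'}$.

Suppose that two choices of $y$ give distinct clusters $T_1,T_2$. They are disjoint, so $L'_{Q'}=\emptyset$. Then $\rho(T_1)<1$ and $\rho(T_2)\le m-1$. This gives $\rho(Q)\le\rho(T_1)+\rho(T_2)-m<0$, contradicting (A).
\end{proof}

Put $\ell=|L_T|$ and $b=|Y_T|$, so that $\ell+b=|L'_{Q'}|\le k$. By \eqref{eq:half} and the claim, $a(T)\le2(\rho(T)-\ell)<2b+2$. Consequently
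\[
k+1\le\deg_{Q'}(w)\le\ell+a(T)-b\le\ell+b+1\le k+1.
\]
So $\deg_{Q'}(w)=k+1$, $a(T)=2b+1$, and $\ell+b=k$. Now \eqref{eq:half} gives $m\ge\rho(T)\ge k+\frac12$, and \eqref{eq:Q} gives $\rho(Q')\ge k>m-1$. If $m=\frac32$, then $\ell=0$, $b=1$, and $a(T)=3$, so by \eqref{eq:tri} the vertex $w$ lies in no triangle of $Q'$. Hence $(Q',L'_{Q'}\cup\{w\})$ satisfies (C) with $z=w$. Finally $b\ge1$, because $\ell\le k-1$. Thus $S$ is a move.
\end{proof}

\section{Main technical lemma for Theorems \ref{thm:strict} and \ref{thm:exact}}\label{sec:tech}
\subsection{Obstructions in matroids}
Let $M$ be a finite matroid with rank function $\rk$. A family of subsets of its ground set is an \emph{obstruction} if no independent set intersects all its members. It is \emph{minimal} if no proper subfamily is an obstruction. The next lemma is an ordered relative of Tarsi's lemma on minimal unsatisfiable formulas \cite{AL}, a matroid version of which appears in \cite{F}.

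\begin{lemma}\label{lem:chain}
Let $\cB$ be a minimal obstruction with union $E$, and let $B_1\in\cB$. For each $X\subseteq E$, let $I(X)$ be an independent set of the contraction $M/X$. Then there is a sequence $B_1,\dots,B_j$ in $\cB$ such that, with $E_i=B_1\cup\dots\cup B_i$,
\begin{enumerate}[label=(\roman*)]
\item $B_i\not\subseteq E_{i-1}$ and $B_i\cap I(E_{i-1})=\emptyset$ for $2\le i\le j$;
\item $j>\rk(E_j)$;
\item $E_j=E$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|E|$. If $\rk(B_1)=0$, then $\cB=\{B_1\}$ and we take $j=1$. Assume that $\rk(B_1)\ge1$. We first find a sequence satisfying (i) and (ii).

Let $M'$ be the matroid on the complement of $B_1$ with rank function
\[
\rk'(X)=\min\{\rk(X),\rk(X\cup B_1)-1\}.
\]
It arises by adding a point freely to the flat spanned by $B_1$, contracting that point, and deleting $B_1$. Its independent sets are the independent sets of $M$ that avoid $B_1$ and do not span it. Each of them can be extended in $M$ by an element of $B_1$. Therefore $\{B\setminus B_1:B\in\cB,\ B\ne B_1\}$ is an obstruction in $M'$. Let $\cB'$ be a minimal obstruction contained in it, with union $T$.

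By minimality, some independent set $F$ of $M$ meets every member of $\cB$ except $B_1$, and $F$ necessarily avoids $B_1$. So $F\cap T$ meets all members of $\cB'$. It follows that these members are non-empty, and that $F\cap T$ spans $B_1$. Thus $\rk'(T)=\rk(T\cup B_1)-1$.

For $X\subseteq T$, the set $I'(X)=I(X\cup B_1)$ is independent in $M'/X$, since adding it raises both $\rk(X)$ and $\rk(X\cup B_1)$ by $|I'(X)|$. In particular, some member of $\cB'$ avoids $I'(\emptyset)=I(B_1)$. Apply induction to $M',\cB',I'$, starting from this member. We get a sequence with union $T$ and length at least $\rk(T\cup B_1)$. Lifting its terms to $\cB$ and placing $B_1$ in front gives (i) and (ii).

Among the sequences starting with $B_1$ that satisfy (i) and (ii), take one whose union $X$ is maximal. Suppose that $X\ne E$. The members of $\cB$ inside $X$ form a proper subfamily, so they are all met by an independent subset of $X$. Hence $\{B\setminus X:B\in\cB,\ B\not\subseteq X\}$ is an obstruction in $M/X$. Take a minimal obstruction contained in it, with union $T'\neq\emptyset$. Apply induction with the sets $I(X\cup\,\cdot\,)$, starting from a member that avoids $I(X)$. The resulting sequence has more than $\rk(X\cup T')-\rk(X)$ terms. Lifting and appending it contradicts the choice of $X$.
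\end{proof}

\subsection{Counting edges along the sequence}
Fix $t>1$. Call a graph \emph{critical} if it is minimal among graphs $B$ with $\vv(B)\ge3$ and $\e(B)>t(\vv(B)-2)+1$. Thus $m_2(G-F)\le t$ if and only if $F$ contains an edge of every critical subgraph of $G$.

\begin{lemma}\label{lem:cut}
If the vertices of a critical graph are partitioned into $s+1\ge2$ parts, not all singletons, then more than $ts$ edges join different parts. In particular, critical graphs are connected and have minimum degree greater than $t$.
\end{lemma}
\begin{proof}
Let the graph have $x$ vertices. A part with $y\ge2$ vertices spans at most $t(y-1)-(t-1)$ edges. So the parts together span at most $t(x-s-1)-(t-1)$ edges, while the graph has more than $t(x-1)-(t-1)$.
\end{proof}

The next two sections share the following setup. Suppose that $m(G)\le m$ and that no forest $F$ satisfies $m_2(G-F)\le t$. Then the critical subgraphs, viewed as edge sets, contain a minimal obstruction $\cB$ in the graphic matroid. Replace $G$ by the union of $\cB$, which is connected by minimality.

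Let $B_1,\dots,B_j$ be given by Lemma~\ref{lem:chain}, so that $j\ge\vv(G)$. Put $x_i=\vv(B_i)$. For $i\ge2$, put $s_i=\rk(E_i)-\rk(E_{i-1})$ and $d_i=|E_i\setminus E_{i-1}|\ge1$. Define
\[
\alpha_1=\e(B_1)-1-(m-1)x_1,\qquad\alpha_i=d_i-1-(m-1)s_i\quad(i\ge2).
\]
Since $x_1+\sum_{i\ge2}s_i=\vv(G)$, we have
\begin{equation}\label{eq:alpha}
\sum_{i=1}^j\alpha_i=\e(G)-j-(m-1)\vv(G)\le\e(G)-m\vv(G)\le0.
\end{equation}
For $i\ge2$, the components of $(V(G),E_{i-1})$ divide $V(B_i)$ into $s_i+1$ parts, and all edges of $B_i$ between parts are new. Call step $i$ \emph{scattered} if all parts are singletons. A scattered step has $s_i=x_i-1$ and $d_i=\e(B_i)$. Any other step has $d_i>ts_i$, by Lemma~\ref{lem:cut}. A step with $s_i=0$ has $\alpha_i\ge0$.

\section{Proof of Theorem \ref{thm:strict}}\label{sec:strict}
We use a lemma of Hajnal \cite{Haj}: in a graph with clique number $\omega$ and fewer than $2\omega$ vertices, some vertex lies in all maximum cliques.

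\begin{lemma}\label{lem:cliques}
Let $k\ge1$ be an integer. If $m(G)<k+1$, then some forest contains an edge of every $K_{k+2}$ in $G$.
\end{lemma}
\begin{proof}
Delete a vertex $w$ of degree at most $2k+1$, and obtain a forest $F$ by induction. In $G-F$, the set $N(w)$ spans no $K_{k+2}$. If it spans a $K_{k+1}$, then by Hajnal's lemma some vertex $y$ lies in all such cliques, and we add $wy$ to $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Let $k=\lfloor m\rfloor$. Choose $t\in(1,m)$ so close to $m$ that for each integer $1\le s\le\vv(G)$, every integer greater than $ts$ is at least $ms$. Suppose that no forest $F$ has $m_2(G-F)\le t$, and use the setup above with $I\equiv\emptyset$. We show that every member of $\cB$ contains $K_{k+2}$, contradicting Lemma~\ref{lem:cliques}.

A member $B$ with $x$ vertices has $\e(B)\ge m(x-2)+1$. So its number of non-edges is at most
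\begin{equation}\label{eq:miss}
\tfrac12(x-2)(x+1-2m).
\end{equation}
In particular $x\ge2m-1$. Averaging this with $x\ge3$ gives $x\ge m+1$. A scattered step therefore has $\alpha_i\ge x_i-m-1\ge0$. Any other step with $s_i\ge1$ has $d_i\ge ms_i$, so $\alpha_i\ge s_i-1\ge0$. Finally, $\alpha_1\ge x_1-2m$. By \eqref{eq:alpha}, $x_1\le2m$. As $B_1$ was arbitrary, every member has $2m-1\le x\le2m$.

Suppose first that $m$ is not an integer, so that $x\ge2k$. By \eqref{eq:miss}, deleting one end of each non-edge leaves a clique on at least $x/2+1$ vertices. The inequality is strict if $x<2m$, and in particular if $x=2k$. So this clique has at least $k+2$ vertices.

Now suppose that $m=k\ge3$. A member with $2k-1$ vertices is complete by \eqref{eq:miss}, and so contains $K_{k+2}$. It remains to rule out a member with $2k$ vertices. If there is one, take it as $B_1$. Then \eqref{eq:alpha} forces all $\alpha_i$ to vanish and $\e(G)=k\vv(G)$. Hence $\vv(G)\ge2k+1$, and some step has $s_i\ge1$. This step is not scattered, as $x_i-k-1\ge k-2>0$. So $s_i=1$ and $d_i=k$, and $B_i$ has a cut with at most $k$ edges. As $x_i\ge5$, one side has $y\ge3$ vertices. It spans at most $t(y-2)+1<k(y-2)+1$ edges. The other side spans at most $k(x_i-y-1)$ edges. Altogether $\e(B_i)<k(x_i-2)+1$, a contradiction.
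\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}
Condition \eqref{eq:nec} is necessary, since a forest has at most $\vv(J)-1$ edges in $J$. For sufficiency, put $m=t+\eps$, and suppose that \eqref{eq:nec} holds but there is no suitable forest. All constants implicit in $O(\cdot)$ below are absolute, and $\eps$ is small in terms of them. Note that $\eps m\ge1$, and that every critical graph has more than $2t-1$ vertices.

We use the setup of Section~\ref{sec:tech}, with $B_1$ a member of $\cB$ having the most vertices. For an edge set $X$, let $V(X)$ be the set of its endpoints. Form $I(X)$ by choosing an edge to $V(X)$ from each vertex outside $V(X)$ that has one. This set is independent after contracting $X$.

Let $V_0=\emptyset$, $V_i=V(E_i)$, and $a_i=|V_i\setminus V_{i-1}|$. We count the edges a second time, using
\[
\beta_i=\e(G[V_i])-\e(G[V_{i-1}])-ma_i.
\]
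Then $\sum_i\beta_i\le0$. If $B_i$ has at least two vertices in $V_{i-1}$, then $\beta_i\ge-\eps a_i$ by Lemma~\ref{lem:cut}. Otherwise all edges of $B_i$ are counted in $\beta_i$. In either case,
\begin{equation}\label{eq:beta}
\beta_i\ge-\eps x_i-2m.
\end{equation}
If $a_i=1$, the new vertex has more than $t$ edges in $B_i$ and a further edge in $I(E_{i-1})$. Hence
\begin{equation}\label{eq:single}
\beta_i>1-\eps\qquad\text{if }a_i=1.
\end{equation}

\begin{claim}\label{clm:small}
There are no scattered steps, $x_1\le2m+O(\eps m)$, and $\sum_{i\ge2:\,a_i\ge2}a_i=O(\eps m)$.
\end{claim}
\begin{proof}
Let $\gamma_i=\alpha_i+2\eps\beta_i$, so that $\sum_i\gamma_i\le0$. We have $\alpha_1\ge(1-\eps)x_1-2m$, so by \eqref{eq:beta},
\[
\gamma_1\ge(1-2\eps)x_1-(2+4\eps)m\ge-O(\eps m).
\]
For a scattered step the same calculation has an extra term $m-1$, giving $\gamma_i\ge m/2$.

Consider any other step $i\ge2$. It has $a_i\le s_i$, $\beta_i\ge-\eps a_i$, and $\alpha_i\ge(1-\eps)s_i-1$. There are four possibilities.
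\begin{itemize}
\item If $s_i=0$, then $\gamma_i=\alpha_i\ge0$.
\item If $s_i\ge2$, then $\gamma_i\ge(1-2\eps)s_i-1\ge s_i/3$.
\item If $s_i=a_i=1$, then $\gamma_i\ge-\eps+2\eps(1-\eps)\ge0$, by \eqref{eq:single}.
\item If $s_i=1$ and $a_i=0$, then $\gamma_i\ge-\eps$.
\end{itemize}
A step of the last kind merges two components of $(V_{i-1},E_{i-1})$. After the first step, only a scattered step can create a component, and it creates at most one. So there are no more steps of the last kind than scattered steps. If there were a scattered step, we would get $\sum_i\gamma_i\ge m/2-\eps-O(\eps m)>0$. Thus neither kind of step occurs, and
\[
\gamma_1+\frac13\sum_{i\geq2:\,s_i\ge2}s_i\le0.
\]
The two bounds follow.
\end{proof}

By the choice of $B_1$, every $B\in\cB$ now has $x=2m\pm O(\eps m)$ vertices. It has at most $\frac12(x-2)(x+1-2t)=O(\eps m^2)$ non-edges. We next show that all these near-cliques lie in essentially the same place.

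\begin{claim}\label{clm:close}
Every $B\in\cB$ satisfies $|V(B)\setminus V_1|<m/10$.
\end{claim}
\begin{proof}
Suppose not. Let $R$ consist of the $q=\lceil m/10\rceil$ vertices of $B$ that appear last in $V_1\subseteq V_2\subseteq\cdots$, with ties broken arbitrarily. Then $R\cap V_1=\emptyset$. Let $D$ be the set of steps at which a vertex of $R$ appears.

Every edge of $B$ meeting $R$ is counted in $\beta_i$ for some $i\in D$, and there are at least $q(2m-q)-O(\eps m^2)$ such edges. By Claim~\ref{clm:small}, $\sum_{i\in D}a_i\le q+O(\eps m)$. Therefore
\[
\sum_{i\in D}\beta_i\ge q(m-q)-O(\eps m^2)\ge m^2/20.
\]
On the other hand, $\beta_1\ge-O(m)$ by \eqref{eq:beta}. For $i\ge2$, we have $\beta_i\ge0$ if $a_i\le1$, and $\beta_i\ge-\eps a_i$ otherwise. By Claim~\ref{clm:small}, the steps outside $D$ thus contribute at least $-O(m)$. This contradicts $\sum_i\beta_i\le0$.
\end{proof}

Let $Z$ be the set of vertices of degree at least $3m/2$ in $B_1$. Every other vertex of $B_1$ lies in at least $m/3$ non-edges of $B_1$, so $|V_1\setminus Z|=O(\eps m)$. Hence $B_1[Z]$ has minimum degree at least $3m/2-O(\eps m)>|Z|/2$. By Dirac's theorem it has a Hamilton path $P$.

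For each $B\in\cB$, Claim~\ref{clm:close} shows that both $V(B)\setminus Z$ and $Z\setminus V(B)$ have size at most $m/10+O(\eps m)$. Every vertex of $G$ has degree greater than $t$ in some member of $\cB$, and so has a neighbor in $Z$. Extend $P$ to a spanning tree $F$ of $G$ by joining each vertex outside $Z$ to one neighbor in $Z$.

As $\cB$ is an obstruction, some $B\in\cB$ has no edge in $F$. Let $U=V(B)\cup Z$. In $G-F$, each vertex of $Z\setminus V(B)$ has at least $3m/2-m/10-O(\eps m)-2>t$ neighbors in $Z\cap V(B)$. Adding these edges to $B$ shows that $G-F$ has more than $t(|U|-2)+1$ edges inside $U$. But $F$ has exactly $|U|-1$ edges inside $U$, because $Z\subseteq U$. Hence $\e(G[U])>t(|U|-2)+|U|$, contradicting \eqref{eq:nec}. \qed

\section{Concluding remarks}\label{sec:end}
Theorem~\ref{thm:main} does not locate the threshold when $H_2$ is a star forest. The examples in part (b) show that it can be polynomially smaller than the Kohayakawa--Kreuter prediction. It would be interesting to determine it, even for $H_2=K_{1,2}$.

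We have proved Corollary~\ref{cor:opt} only for large $m$. Some restriction is necessary, since the formula gives $f(2)=\frac53$, whereas Theorem~\ref{thm:Y} and $K_5$ show that the optimal bound at $m=2$ is $2$. We do not know whether the formula is correct for all $m\ge\frac52$.

\end{document}
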